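\documentclass[10pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[neverdecrease]{paralist}
\usepackage[round]{natbib}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Normal}{\mathcal{N}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\tr}{\mathtt{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dtv}{d_{\textup{TV}}}
\newcommand{\dhh}{d_{\textup{H}}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ppara}[1]{\noindent\textbf{\textsf{#1}}\,\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
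\numberwithin{equation}{section}

\begin{document}

\title{Randomised misfits and the query complexity of Bayesian inverse problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\ppara{Abstract:}
We ask how many forward and adjoint solves are needed for a linear Bayesian inverse problem with Gaussian noise and an arbitrary prior.
In the worst case over problems whose expected information gain is at most $I$, the answer is of order $I$ for a point estimate, $I^{3/2}$ up to one logarithm for a posterior sample or expectation, and $I^{2}$ for the whole posterior.
The bounds do not depend on the dimension, the conditioning of the forward operator, or any regularity of the prior.
The upper bounds are attained by Gaussian randomised misfits, and they extend to nonlinear forward models if one counts scalar outputs of the model.
The lower bounds hold for all adaptive randomised algorithms.

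\smallskip
\ppara{Keywords:} Bayesian inverse problem, randomised misfit, random likelihood, matrix--vector complexity, expected information gain, posterior sampling.

\smallskip
\ppara{2020 Mathematics Subject Classification:} 62F15, 65J22, 65Y20, 68Q17, 68W20.
\end{abstract}

\section{Introduction}

The cost of a large Bayesian inverse problem (BIP) is usually counted in solves of the forward model and its adjoint.
One hopes that this count reflects how much the data reveal about the unknown, rather than the size of the data set or of the discretisation.
For linear problems with Gaussian priors, low-rank approximation of the Hessian realises this hope \citep{Flath,Spantini}.
Certified dimension reduction extends some of this structure to priors with a logarithmic Sobolev inequality \citep{Zahm}, and approximate operators can accelerate samplers for log-concave posteriors \citep{ChenBiros}.
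Sparse, discrete, multimodal and learned priors need have neither property.

The randomised misfit approach of \citet{Le} makes no use of the prior.
It replaces the residual by $N$ random projections, and was introduced to accelerate maximum a posteriori (MAP) estimation; see also \citet{Wittmer}.
\citet{LST} bounded the error of posteriors with random log-likelihoods, and deduced convergence at rate $N^{-1/2}$ for bounded projections.
Their constant depends on the data dimension and on inverse powers of normalising constants.
They asked whether, with Gaussian projections, the MAP problem and the BIP behave differently.
For a fixed problem and $N\to\infty$ the posterior does converge, as we note in Section~\ref{sec:upper}.
This leaves open how large $N$ must be, and whether uncertainty quantification costs more than estimation.

This paper answers both questions for arbitrary priors, in terms of the expected information gain $I$.
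Point estimation, posterior sampling and approximation of the whole posterior have the three different complexities $I$, $I^{3/2}$ and $I^{2}$.
The middle one is determined up to a factor $\log I$, and the other two up to constants.

We know of no earlier result that determines these complexities for general priors.
\citet{Geppert} sketched Gaussian linear regression, with a sketch size that depends on the number of parameters.
\citet{Jalal} and \citet{Adcock} bounded the number of random \emph{measurements} from which a posterior sample recovers the unknown; in our setting the experiment is given, and its posterior has to be reproduced.
Matrix--vector lower bounds are known for linear systems \citep{Braverman,Derezinski}, Gaussian sampling \citep{Chewi} and sparse matrix approximation \citep{Amsel}.
Our algorithms sketch only the quadratic part of the misfit about a moving centre, an idea taken from the iterative Hessian sketch of \citet{PW} for convex least squares.

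Section~\ref{sec:setup} fixes notation and the query model, and Section~\ref{sec:main} states the main theorem.
Section~\ref{sec:upper} constructs the algorithms, and Section~\ref{sec:lower} describes the problems on which they cannot be improved.
Proofs are collected in an appendix, which follows the references.

\section{Setup and notation}
\label{sec:setup}

\subsection{Probability measures and sketches}

Norms are Euclidean (Frobenius for matrices), $[M]=\{1,\dots,M\}$, and $C$ is a universal constant that may change from line to line.
We write $\KL$ for relative entropy and use the total variation metric $\dtv(\mu,\nu)=\sup_{A}|\mu(A)-\nu(A)|$.
It is related to the Hellinger metric by $\dhh^{2}\le\dtv\le\sqrt2\,\dhh$.
If $\mu$ and $\mu'$ have unnormalised densities $L$ and $L'$, then
\begin{equation}\label{eq:norm}
\dtv(\mu,\mu')\le \norm{L-L'}_{L^1}/\norm{L}_{L^1}.
\end{equation}

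A \emph{sketch} with $N$ rows is a matrix $S=N^{-1/2}(g_1,\dots,g_N)^{\tr}$, where the $g_l$ are independent standard Gaussian vectors.
We use the lemma of \citet{JL} in the following form.
Given $n$ vectors $v$ and $\tau,\delta\in(0,1)$, if $N\ge C\tau^{-2}\log(2n/\delta)$, then with probability at least $1-\delta$ all of them satisfy
\begin{equation}\label{eq:JL}
\bigl|\norm{Sv}^2-\norm{v}^2\bigr|\le\tau\norm{v}^2 .
\end{equation}

\subsection{Bayesian inverse problems}

Let $\mu_0$ be a prior on a Polish space $\UU$, and let $G\colon\UU\to\R^J$ be measurable.
We absorb the noise covariance into $G$, so that
\[
y=G(u)+\eta,\qquad u\sim\mu_0,\quad \eta\sim\Normal(0,\Id)\ \text{independent}.
\]
The posterior is $\rd\mu^y=Z^{-1}e^{-\Phi}\,\rd\mu_0$, with misfit $\Phi=\frac12\norm{y-G}^2$ \citep{Stuart}.
Write $\iota(u,y)=\log\frac{\rd\mu^y}{\rd\mu_0}(u)$.
The \emph{expected information gain} is
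\[
\EE\,\iota(u,y)=\EE\KL(\mu^y\Vert\mu_0),
\]
the mutual information between $u$ and $y$.
It is at most $\log M$ if the prior has $M$ atoms.
It equals $\frac12\sum_i\log(1+\lambda_i)$ for a linear Gaussian problem whose prior-preconditioned Hessian has eigenvalues $\lambda_i$.

\subsection{Forward and adjoint queries}

An algorithm is given $\mu_0$, $y$ and an upper bound $I$ on the expected information gain, but not $G$.
It may be randomised and may compute without restriction.
It learns about $G$ through adaptively chosen queries of two kinds:
\begin{compactitem}
\item a \emph{forward query} at $u'\in\UU$ returns $G(u')$;
\item an \emph{adjoint query} at $a\in\R^J$ returns the scalar function $\ip{a}{G(\cdot)}$.
\end{compactitem}
For linear $G$ these are the products $Gu'$ and $G^{\tr}a$, and each is one solve.
For nonlinear $G$ an adjoint query is not a single solve.
It is one scalar output of a reduced model, which is what $N$ counts in a randomised misfit.

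\section{The query complexity of Bayesian inverse problems}
\label{sec:main}

Fix $\eps\in(0,1)$ and $b\ge1$.
We consider four tasks, in which probabilities and expectations are over $(u,y)$ and the randomness of the algorithm.
\begin{compactenum}
\item[(E)] \emph{Estimation.} Output $\hat u\in\operatorname{supp}\mu_0$ with $\PP\bigl(\norm{G(\hat u)-G(u)}^2>bI\bigr)\le\eps$.
\item[(X)] \emph{Expectation.} Given a measurable $f\colon\UU\to[-1,1]$, output $\hat f$ with $\EE\bigl|\hat f-\EE_{\mu^y}[f]\bigr|\le\eps$.
\item[(S)] \emph{Sampling.} Output $\hat u$ with $\EE\,\dtv(\Law(\hat u\mid y),\mu^y)\le\eps$.
\item[(P)] \emph{Posterior.} Output a probability measure $\hat\mu$ with $\EE\,\dtv(\hat\mu,\mu^y)\le\eps$.
\end{compactenum}
For each task, let $Q(I)$ be the least $n$ with the following property.
For every $\UU$, $\mu_0$, $J$ (and $f$), some algorithm makes at most $n$ queries and performs the task for every $G$ with expected information gain at most $I$.

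\begin{theorem}[Query complexity]
\label{thm:main}
There is a universal constant $b_0$ such that, for every $\eps\in(0,1)$ and $b\ge b_0/\eps$, there exist $c_\eps,C_\eps>0$ for which, for all sufficiently large $I$,
\begin{alignat*}{2}
c_\eps I&\le Q_{\textup E}(I)&&\le C_\eps I,\\
c_\eps I^{3/2}&\le Q_{\textup X}(I),\ Q_{\textup S}(I)&&\le C_\eps I^{3/2}\log I,\\
c_\eps I^{2}&\le Q_{\textup P}(I)&&\le C_\eps I^{2}.
\end{alignat*}
In the first line $c_\eps$ also depends on $b$.
The upper bounds hold for all $I\ge2$, with $C_\eps$ polynomial in $1/\eps$.
The lower bounds hold even if $G$ is linear and $\mu_0$ is uniform on a finite set.
\end{theorem}

The upper bounds assume no moment, convexity, isoperimetry or identifiability condition, and no warm start.
The dimensions, the noise level and the normalising constant affect them only through $I$.
Task (E) asks for the accuracy that an exact posterior sample is guaranteed to have, rather than for an exact minimiser.
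In this sense the theorem shows that estimation is polynomially cheaper than any of the three Bayesian tasks.

The exponents can be read as follows.
The image of the posterior under $G$ has squared radius $O(I)$, so a well-centred sketch with $N$ rows perturbs the log-likelihood by a random field of variance about $I^2/N$.
A point estimate tolerates a variance of order $I$, whereas the whole posterior tolerates only a variance of order $1$.
A sample tolerates a variance of order $\sqrt I$, the scale on which $\iota(u,y)$ fluctuates in the hardest problems.

\section{Upper bounds: anchored randomised misfit models}
\label{sec:upper}

Consider first the plain Gaussian misfit $\Phi_N=\frac12\norm{S(y-G)}^2$ and its posterior $\mu_N$.
It is unbiased with variance $2\Phi^2/N$, and
$\dhh(\mu^y,\mu_N)^2\le 2Z^{-1}\norm{e^{-\Phi/2}-e^{-\Phi_N/2}}^2_{L^2_{\mu_0}}$.
Hence
\[
\EE_S\bigl[\dhh(\mu^y,\mu_N)^2\bigr]\le \norm{\Phi}_{L^2_{\mu_0}}^2/(ZN),
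\]
which is the convergence asked about by \citet[Remark~4.2]{LST}.
It cannot be uniform in $J$.
For $\mu_0=\Normal(0,1)$ and $G(u)=ue_1$ the information gain is $\frac12\log2$, yet the mean $\ip{Se_1}{Sy}/(1+\norm{Se_1}^2)$ of $\mu_N$ has an error of order $\sqrt{J/N}$.

We therefore choose an \emph{anchor} $c\in\R^J$ and write, with $v=G-c$,
\begin{equation}\label{eq:anchor}
\Phi=\tfrac12\norm{y-c}^2-\ip{y-c}{v}+\tfrac12\norm{v}^2 .
\end{equation}
The linear term costs one adjoint query, and only the last term is sketched.
Most of the work lies in finding a good anchor.
Throughout this section, $\delta>0$ is at most a small universal constant.

\subsection{Estimation and the whole posterior}

We first replace the prior by finitely many draws from it, using the standard soft-covering bound \citep{Cuff,CD}.

\begin{lemma}\label{lem:cover}
Let $u_1,\dots,u_M$ be i.i.d.\ draws from $\mu_0$, independent of $(u,y)$. For every $k\in\R$,
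\[
\EE\Bigl|\frac1M\sum_{i}e^{\iota(u_i,y)}-1\Bigr|\le 2\,\PP(\iota(u,y)>k)+(e^k/M)^{1/2}.
\]
\end{lemma}

A finite problem can be localised with logarithmically many queries, however widely its points are spread.

\begin{lemma}\label{lem:loc}
Let $x_i=G(u_i)$ for given $u_1,\dots,u_M$, let $U\in[M]$ be unknown, and let $z\sim\Normal(x_U,2\,\Id)$.
From $z$ and $C\log(2M/\delta)$ queries one can compute a nonempty set $B\subseteq[M]$ such that, with probability at least $1-3\delta$, we have $U\in B$ and $\norm{x_i-x_j}^2\le C\log(2M/\delta)$ for all $i,j\in B$.
\end{lemma}

These two lemmas suffice for tasks (E) and (P).

\begin{proposition}\label{prop:EP}
There is a universal $C_1$ such that the following hold with $K=C_1(I+1)/\delta$.
\begin{compactenum}[(a)]
\item With $CK$ queries one can compute $\hat u\in\operatorname{supp}\mu_0$ such that $\PP(\norm{G(\hat u)-G(u)}^2>K)\le8\delta$.
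\item Let $c=G(\hat u)$, $v=G-c$ and $\ell=\ip{y-c}{v}$, and let $S$ be a fresh sketch with $N=\lceil100K^2/\delta^2\rceil$ rows. Then the probability measure
\[
\rd\hat\mu\propto\one\{\ell\le K\}\exp\bigl(\ell-\tfrac12\norm{Sv}^2\bigr)\,\rd\mu_0
\]
satisfies $\EE\,\dtv(\hat\mu,\mu^y)\le C\delta$. (If the right-hand side vanishes, take $\hat\mu=\mu_0$.)
\end{compactenum}
\end{proposition}

The cut-off $\ell\le K$ prevents the sketch from creating spurious modes far from the anchor.

\subsection{One posterior sample}

With $N$ of order $I^{3/2}$, a single sketched posterior may be almost singular with respect to $\mu^y$.
We shall show that its \emph{average} over the sketch is nevertheless accurate, provided that the anchor is very close to the posterior mean.

Let $\mu$ be a probability measure on a finite set $B$ that indexes points $x_i\in\R^J$.
In integrals, $x$ denotes the point attached to the variable of integration, and $\bar\mu=\int x\,\rd\mu$.
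Call $\mu$ \emph{$\Lambda$-regular} if there are $A\subseteq B$ with $\mu(A)\ge1-\delta$ and $m\in\operatorname{conv}\{x_i:i\in A\}$ such that
\begin{equation}\label{eq:reg}
\int\exp\bigl(\ip{a}{x-m}^2/\Lambda\bigr)\,\rd\mu\le2\qquad\text{for all }a\in\{x_i:i\in A\}.
\end{equation}
By convexity, \eqref{eq:reg} then holds for all $a$ in the convex hull of $\{\pm x_i:i\in A\}$.

\begin{lemma}\label{lem:overlap}
Let $U$ have any distribution on $B$, let $\norm{x_i}^2\le K$ for all $i$, and let $z\mid U\sim\Normal(x_U,2\,\Id)$.
With probability at least $1-\delta$, the law of $U$ given $z$ is $\Lambda$-regular with $\Lambda=64K^{3/2}/\delta^2$.
\end{lemma}

The trivial bound would be $\Lambda=CK^2$, and the gain of $K^{1/2}$ is the source of the exponent $3/2$.
Concentration of such inner products is a familiar feature of Bayes-optimal inference, usually obtained after averaging over a perturbation \citep{Barbier}.
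Here we need sub-Gaussian tails for the given problem, and we obtain them from a maximal inequality.

Next, $e^{-\norm{Sv}^2/2}$ is too biased an estimator of $e^{-\norm v^2/2}$ at this sketch size.
We use instead the identity $\EE\cos\ip gv=e^{-\norm v^2/2}$, which also underlies random Fourier features \citep{RR}.
Put
\[
\phi(t)=\max\{\cos t,\tfrac12\},\qquad w(v)=e^{\norm v^2/2}\prod_{l=1}^N\phi\bigl((Sv)_l\bigr).
\]

\begin{lemma}\label{lem:weights}
Suppose that $\norm v^2,\norm{v'}^2\le4K$, $N\ge16K$ and $32Ne^{-N/(8K)}\le\delta$. Then
\[
1\le\EE\,w(v)\le1+\delta,\qquad \EE\bigl[w(v)w(v')\bigr]\le(1+\delta)\exp\bigl(\ip v{v'}^2/(2N)\bigr).
\]
Moreover, $\log w(v)+\frac12\norm g^2$ is a convex function of $g=(g_1,\dots,g_N)$.
\end{lemma}

If $\mu(i)\propto\exp(-\frac12\norm{y-x_i}^2)$, then by \eqref{eq:anchor} the measure
\begin{equation}\label{eq:nu}
\nu_c(i)\ \propto\ w(x_i-c)\,\mu(i)\ \propto\ e^{\ip{y-c}{x_i-c}}\prod_{l=1}^N\phi\bigl((S(x_i-c))_l\bigr)
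\end{equation}
can be computed from $c$ and $N+1$ adjoint queries.
For a poor anchor, its normalising constant has a very large second moment.
We then control the lower tail with the following lemma.

\begin{lemma}\label{lem:tail}
Let $g$ be a standard Gaussian vector, and let $F$ be bounded with $F+\frac12\norm{\cdot}^2$ convex and $\EE e^{F(g)}=1$. Then
$\EE e^{-F(g)/6}\le\bigl(\EE e^{2F(g)}\bigr)^{5/3}$.
\end{lemma}

For convex $F$, lower-tail bounds of this type are due to \citet{PV}, \citet{Chen} and \citet[Proposition~2.6]{Bilyk}.
Our proof carries the convexity argument of \citet{Chen} over to semiconvex functions.

We can now state the sampler. Set
\[
\Lambda=64K^{3/2}/\delta^2,\qquad\rho_*=\sqrt\Lambda/\delta,\qquad N=\lceil\Lambda/\delta^3\rceil,
\]
and let $t_0\ge0$ be the least integer with $2^{t_0}\rho_*\ge K$. All sketches below have $N$ rows.
\begin{compactenum}[1.]
\item Draw a sketch $S_1$, obtain $S_1x_i$ for all $i\in B$ by adjoint queries, and set $c=0$.
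\item For $t=t_0,t_0-1,\dots,1$, put $\rho=2^t\rho_*$ and $\kappa=\delta\rho^2/\Lambda$, and form $\nu_c$ with a fresh sketch.
Among probability measures $\pi$ with $\KL(\pi\Vert\nu_c)\le2\kappa$, choose $\pi_1$ to minimise $\norm{S_1\bar\pi}$.
By Carath\'eodory's theorem, some convex combination $c'$ of at most $N+1$ points $x_i$ has $S_1c'=S_1\bar\pi_1$.
Obtain $c'$ by forward queries, and replace $c$ by $c'$.
\item Form $\nu_c$ with a fresh sketch, and output a draw from it.
\end{compactenum}

\begin{proposition}\label{prop:S}
Let $\mu(i)\propto\exp(-\frac12\norm{y-x_i}^2)$ on $B$ be $\Lambda$-regular.
Suppose that $\norm{x_i}^2\le K$ for all $i\in B$ and that $\log(2|B|/\delta)\le K$.
Then the sampler makes at most $C\delta^{-5}K^{3/2}\log(2K)$ queries, and the law of its output is within $C\sqrt\delta$ of $\mu$ in total variation.
\end{proposition}

Step 2 rests on a variational description of the posterior mean.
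By \eqref{eq:reg}, a moderate change of measure can move the mean only in directions almost orthogonal to $m$, and such moves increase its norm.
Thus $m$ is nearly the shortest attainable mean, and each round halves the bound on $\norm{c-m}^2$.

\section{Lower bounds: random linear forward models}
\label{sec:lower}

All the lower bounds come from one family of problems.
Let $\UU=\R^M$, let $\mu_0$ be uniform on the standard basis, and write $u=e_U$.
Let $G$ be a $J\times M$ matrix with independent $\Normal(0,s)$ entries and columns $x_i$.
Every realisation has expected information gain at most $\log M$.
So if $\log M\le I$, an algorithm that performs a task must also perform it on average over $G$.
In this section, expectations include that average. Put
\[
d=J-1,\qquad h=\frac12\log(1+s)+\frac{ds}{2(1+s)} .
\]
As the proof shows, $h$ measures the information about $U$ that is available from the single query $G^{\tr}y$.
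The remaining information lies in the fact that, given $y$, the true column is slightly shorter than the others in the directions orthogonal to $y$.
It can be extracted only at a rate of order $s^2$ per query.

\begin{proposition}\label{prop:hard}
Let $f(e_1),\dots,f(e_M)$ be independent uniform signs, independent of $(G,u,y)$ and known to the algorithm.
Suppose that $J\ge2$ and $\log M\ge h+T$ with $T>0$.
If an algorithm makes $n\le\min\{d,T/(4s^2)\}$ queries and outputs $\hat f\in[-1,1]$, then
\[
\EE\bigl[\hat f\,f(u)\bigr]\le 16Js/T^2+6(1+s)J^3e^{-T/32}.
\]
\end{proposition}

The proof combines the Gaussian conditioning used for matrix--vector lower bounds \citep{Simchowitz,Braverman} with a Poincar\'e inequality that passes from finding $U$ to predicting one bit of it.
For (X) and (S) we take $J$ of order $I^{3/2}$, and choose $M$ so that the posterior identifies $U$ although $G^{\tr}y$ does not.
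For (P) we take $J$ of order $I^2$, so that the unobserved part of each column still changes its posterior weight by a large factor.

\section{Concluding remarks}

We have shown that the number of solves needed for linear Bayesian inversion is bounded by a polynomial in the information gain, whatever the prior, and we have found the optimal exponent for each of four tasks.
Anchored Gaussian randomised misfits attain all of these exponents.

The results concern queries rather than arithmetic.
Our algorithms manipulate exponentially many prior draws, and under cryptographic assumptions posterior sampling is intractable in general even when the operator is known \citep{Gupta}.
The guarantees also average over data generated by the model, and we have not optimised their dependence on $\eps$.

One gap remains in Theorem~\ref{thm:main}.
The factor $\log I$ for (X) and (S) is the number of anchor updates, and we do not know whether it is necessary.
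It would also be useful to identify priors for which the updates can be computed efficiently.

\begin{thebibliography}{99}\small
\bibitem[Adcock and Huang(2025)]{Adcock} B.~Adcock and N.~Huang. How many measurements are enough? Bayesian recovery in inverse problems with general distributions. arXiv:2505.10630, 2025.
\bibitem[Amsel et~al.(2024)]{Amsel} N.~Amsel, T.~Chen, F.~D. Keles, D.~Halikias, C.~Musco, and C.~Musco. Fixed-sparsity matrix approximation from matrix-vector products. arXiv:2402.09379, 2024.
\bibitem[Barbier(2019)]{Barbier} J.~Barbier. Overlap matrix concentration in optimal Bayesian inference. arXiv:1904.02808, 2019.
\bibitem[Bilyk et~al.(2026)]{Bilyk} D.~Bilyk, S.~Neumayer, and T.~Ullrich. The small ball problem for the Brownian sheet: sharp bounds via entropy numbers in $L_\infty$. arXiv:2611.09495, 2026.
\bibitem[Bou\'e and Dupuis(1998)]{BD} M.~Bou\'e and P.~Dupuis. A variational representation for certain functionals of Brownian motion. \emph{Ann. Probab.}, 26:1641--1659, 1998.
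\bibitem[Braverman et~al.(2020)]{Braverman} M.~Braverman, E.~Hazan, M.~Simchowitz, and B.~Woodworth. The gradient complexity of linear regression. In \emph{COLT}, 2020.
\bibitem[Chatterjee and Diaconis(2018)]{CD} S.~Chatterjee and P.~Diaconis. The sample size required in importance sampling. \emph{Ann. Appl. Probab.}, 28:1099--1135, 2018.
\bibitem[Chen(2023)]{Chen} W.-K. Chen. A Gaussian convexity for logarithmic moment generating functions with applications in spin glasses. arXiv:2311.08351, 2023.
\bibitem[Chen and Biros(2026)]{ChenBiros} Y.~Chen and G.~Biros. Latent-IMH: efficient Bayesian inference for inverse problems with approximate operators. arXiv:2601.20888, 2026.
\bibitem[Chewi et~al.(2023)]{Chewi} S.~Chewi, J.~de~Dios~Pont, J.~Li, C.~Lu, and S.~Narayanan. Query lower bounds for log-concave sampling. arXiv:2304.02599, 2023.
\bibitem[Cuff(2013)]{Cuff} P.~Cuff. Distributed channel synthesis. \emph{IEEE Trans. Inform. Theory}, 59:7071--7096, 2013.
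\bibitem[Derezi\'nski et~al.(2026)]{Derezinski} M.~Derezi\'nski, E.~N. Epperly, and R.~A. Meyer. The matrix-vector complexity of $Ax=b$. arXiv:2602.04842, 2026.
\bibitem[Flath et~al.(2011)]{Flath} H.~P. Flath, L.~C. Wilcox, V.~Ak\c{c}elik, J.~Hill, B.~van Bloemen~Waanders, and O.~Ghattas. Fast algorithms for Bayesian uncertainty quantification in large-scale linear inverse problems based on low-rank partial Hessian approximations. \emph{SIAM J. Sci. Comput.}, 33:407--432, 2011.
\bibitem[Geppert et~al.(2017)]{Geppert} L.~N. Geppert, K.~Ickstadt, A.~Munteanu, J.~Quedenfeld, and C.~Sohler. Random projections for Bayesian regression. \emph{Stat. Comput.}, 27:79--101, 2017.
\bibitem[Gupta et~al.(2024)]{Gupta} S.~Gupta, A.~Jalal, A.~Parulekar, E.~Price, and Z.~Xun. Diffusion posterior sampling is computationally intractable. In \emph{ICML}, 2024.
\bibitem[Jalal et~al.(2021)]{Jalal} A.~Jalal, S.~Karmalkar, A.~G. Dimakis, and E.~Price. Instance-optimal compressed sensing via posterior sampling. In \emph{ICML}, 2021.
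\bibitem[Johnson and Lindenstrauss(1984)]{JL} W.~B. Johnson and J.~Lindenstrauss. Extensions of Lipschitz mappings into a Hilbert space. \emph{Contemp. Math.}, 26:189--206, 1984.
\bibitem[Le et~al.(2017)]{Le} E.~B. Le, A.~Myers, T.~Bui-Thanh, and Q.~P. Nguyen. A data-scalable randomized misfit approach for solving large-scale PDE-constrained inverse problems. \emph{Inverse Probl.}, 33:065003, 2017.
\bibitem[Lie et~al.(2017)]{LST} H.~C. Lie, T.~J. Sullivan, and A.~L. Teckentrup. Random forward models and log-likelihoods in Bayesian inverse problems. arXiv:1712.05717, 2017.
\bibitem[Paouris and Valettas(2016)]{PV} G.~Paouris and P.~Valettas. A Gaussian small deviation inequality for convex functions. arXiv:1611.01723, 2016.
\bibitem[Pilanci and Wainwright(2016)]{PW} M.~Pilanci and M.~J. Wainwright. Iterative Hessian sketch: fast and accurate solution approximation for constrained least-squares. \emph{J. Mach. Learn. Res.}, 17(53):1--38, 2016.
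\bibitem[Pisier(1986)]{Pisier} G.~Pisier. Probabilistic methods in the geometry of Banach spaces. In \emph{Probability and Analysis}, Lecture Notes in Math. 1206, Springer, 1986.
\bibitem[Rahimi and Recht(2007)]{RR} A.~Rahimi and B.~Recht. Random features for large-scale kernel machines. In \emph{NIPS}, 2007.
\bibitem[Simchowitz et~al.(2018)]{Simchowitz} M.~Simchowitz, A.~El~Alaoui, and B.~Recht. Tight query complexity lower bounds for PCA via finite sample deformed Wigner law. In \emph{STOC}, 2018.
\bibitem[Spantini et~al.(2015)]{Spantini} A.~Spantini, A.~Solonen, T.~Cui, J.~Martin, L.~Tenorio, and Y.~Marzouk. Optimal low-rank approximations of Bayesian linear inverse problems. \emph{SIAM J. Sci. Comput.}, 37:A2451--A2487, 2015.
\bibitem[Stuart(2010)]{Stuart} A.~M. Stuart. Inverse problems: a Bayesian perspective. \emph{Acta Numer.}, 19:451--559, 2010.
\bibitem[Wittmer et~al.(2023)]{Wittmer} J.~Wittmer, C.~G. Krishnanunni, H.~V. Nguyen, and T.~Bui-Thanh. On unifying randomized methods for inverse problems. arXiv:2301.11156, 2023.
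\bibitem[Zahm et~al.(2018)]{Zahm} O.~Zahm, T.~Cui, K.~Law, A.~Spantini, and Y.~Marzouk. Certified dimension reduction in nonlinear Bayesian inverse problems. arXiv:1807.03712, 2018.
\end{thebibliography}

\section*{Appendix: Proofs of Results}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Besides \eqref{eq:JL}, we use three classical facts.
First, if $\psi'$ is a smooth nondecreasing function on $\R$ with oscillation at most $D$, then the one-dimensional Hardy--Littlewood maximal inequality gives
\begin{equation}\label{eq:HL}
\operatorname{Leb}\bigl\{r:\ |\psi'(r+t)-\psi'(r)|>\lambda|t|\text{ for some }t\bigr\}\le2D/\lambda .
\end{equation}
Second, for a standard Gaussian vector $g$ and a smooth Lipschitz function $H$ \citep{Pisier},
\begin{equation}\label{eq:Pisier}
\EE|H(g)-\EE H(g)|\le\sqrt{\pi/2}\ \EE\norm{\nabla H(g)} .
\end{equation}
Third, let $W$ be a standard Brownian motion. For a progressively measurable drift $a$, put $P_a=W_1+\int_0^1a_t\,\rd t$ and $\norm a_*^2=\EE\int_0^1\norm{a_t}^2\,\rd t$.
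For bounded Borel $H$, the formula of \citet{BD} states that
\begin{equation}\label{eq:BD}
\log\EE e^{H(g)}=\sup_{\norm a_*<\infty}\Bigl\{\EE H(P_a)-\tfrac12\norm a_*^2\Bigr\}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Given $y$, the terms $e^{\iota(u_i,y)}$ are i.i.d.\ with mean $1$.
Split each according to whether $\iota>k$.
The upper part has conditional mean $\mu^y(\iota>k)$, and so contributes at most $2\PP(\iota(u,y)>k)$ after centring.
The lower part has conditional second moment at most $e^k$, and so contributes at most $(e^k/M)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:loc}]
Put $r=2\sqrt{\log(2M/\delta)}$, $\tau=10^{-3}$ and $d_i=\norm{x_i-x_U}$.
Query one sketch $S$ with $C\log(2M/\delta)$ rows, and let $D_{ij}=\norm{S(x_i-x_j)}$.
With probability at least $1-2\delta$, all differences $x_i-x_j$ satisfy \eqref{eq:JL}, and $|\ip{z-x_U}{x_i-x_U}|\le rd_i$ for all $i$.
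We condition on $S$ and $z$ in this event.

Start from $B=[M]$ and repeat the following round $\lceil\log_2(M/\delta)\rceil$ times.
Choose $j\in B$ uniformly, obtain $x_j$ by a forward query, and make an adjoint query at $z-x_j$.
Let $l$ minimise $\frac12D_{ij}^2-\ip{z-x_j}{x_i-x_j}$ over $i\in[M]$.
Delete from $B$ every $i$ with $D_{il}>\frac12D_{jl}+5r$, unless this would empty $B$.

The objective differs from $\frac12\norm{z-x_i}^2-\frac12\norm{z-x_j}^2$ by at most $\frac\tau2\norm{x_i-x_j}^2$.
Comparing $l$ with $U$ therefore gives
\[
d_l^2-2rd_l\le\tau\bigl(\norm{x_l-x_j}^2+d_j^2\bigr)\le\tau(2d_l^2+3d_j^2),
\]
and hence $d_l\le d_j/10+3r$. It follows that
\[
D_{Ul}\le(1+\tau)d_l\le\tfrac12(1-\tau)(d_j-d_l)+5r\le\tfrac12D_{jl}+5r,
\]
so $U$ is never deleted. Every survivor $i$ satisfies
\[
d_i\le d_l+\frac{\frac12(1+\tau)(d_j+d_l)+5r}{1-\tau}\le\tfrac23d_j+10r .
\]
Call $i$ \emph{far} if $d_i>30r$.
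If $j$ is not far, no far index survives.
If $j$ is far, only indices with $d_i<d_j$ survive.
Each round thus at least halves the expected number of far indices in $B$, and at the end none remains with probability at least $1-\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:EP}]
(a) Put $k=(I+1)/\delta$ and $M=\lceil e^k/\delta^2\rceil$, so that $\log(2M/\delta)\le Ck$.
The negative part of $\iota(u,y)$ has mean at most $\EE e^{-\iota}=1$, so $\PP(\iota(u,y)>k)\le\delta$.
The algorithm draws $u_1,\dots,u_M$ from $\mu_0$; write $x_i=G(u_i)$.

Define a second law $\PP'$ as follows.
The $u_i$ are i.i.d.\ from $\mu_0$, the index $U$ is uniform on $[M]$, $y=x_U+\eta$, and $u$ is drawn from $\mu^y$ independently of the rest given $y$.
On $(u,y,u_1,\dots,u_M)$, the density of $\PP'$ with respect to $\PP$ is $M^{-1}\sum_ie^{\iota(u_i,y)}$.
By Lemma~\ref{lem:cover},
\begin{equation}\label{eq:PP}
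\dtv(\PP,\PP')\le2\delta .
\end{equation}
Apply Lemma~\ref{lem:loc} to $z=y+\zeta$, with $\zeta\sim\Normal(0,\Id)$ independent, and output $\hat u=u_i$ for any $i\in B$.
Under $\PP'$ we have $\norm{G(\hat u)-x_U}^2\le Ck$ with probability at least $1-3\delta$.

Under $\PP'$, the points $u$ and $u'=u_U$ are independent draws from $\mu^y$ given $y$.
Write $p(y|u)$ for the likelihood.
The density of $(u,u',y)$ with respect to $\mu_0\otimes\mu_0\otimes\operatorname{Leb}$ is
$\sqrt{p(y|u)p(y|u')}\,e^{(\iota(u,y)+\iota(u',y))/2}$, and
$\int\sqrt{p(y|u)p(y|u')}\,\rd y=e^{-\norm{G(u)-G(u')}^2/8}$.
Hence
\[
\PP'\bigl(\norm{G(u)-x_U}^2>16k\bigr)\le2\delta+e^{k-2k}\le3\delta .
\]
With \eqref{eq:PP}, this gives $\PP(\norm{G(\hat u)-G(u)}^2>Ck)\le8\delta$.

(b) Under $\PP$, the noise $\eta$ is independent of $(u,u_1,\dots,u_M)$.
So with probability at least $1-\delta$ we have $|\ip{\eta}{G(u)-x_i}|\le C\sqrt k\,\norm{G(u)-x_i}$ for all $i$.
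Since $\ell(u)=\norm{v(u)}^2+\ip\eta{v(u)}$, a large enough $C_1$ ensures that
\begin{equation}\label{eq:good}
\norm{v(u)}^2\le K,\qquad|\ell(u)|\le K,\qquad\iota(u,y)\le K
\end{equation}
with probability at least $1-10\delta$.
Let $L=e^{\ell-\norm v^2/2}$ and $Z_c=\int L\,\rd\mu_0$, so that $e^{\iota}=L/Z_c$.
On \eqref{eq:good} we have $Z_c\ge e^{-5K/2}$.
Moreover $\EE\,\mu^y(\ell>K)=\PP(\ell(u)>K)\le10\delta$, because $u$ and $c$ are independent given $y$.

Let $L'$ be the unnormalised density of $\hat\mu$.
Fix a point of $\UU$ with $\ell\le K$, and write $r=\norm v^2$.
If $r\le10K$, then $\EE_S[L'/L]\ge1$ by Jensen's inequality, and
\[
\EE_S[(L'/L)^2]=e^r(1+2r/N)^{-N/2}\le e^{r^2/N}\le e^{\delta^2}.
\]
Thus $\EE_S|L'-L|\le2\delta L$.
If $r>10K$, then $L\le e^{-4K}$ and $\EE_SL'\le e^K(1+10K/N)^{-N/2}\le e^{-3K}$.
Whenever $Z_c\ge e^{-5K/2}$, inequality \eqref{eq:norm} therefore yields
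\[
\EE_S\,\dtv(\hat\mu,\mu^y)\le\mu^y(\ell>K)+2\delta+2e^{-K/2}.
\]
Taking expectations proves (b).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:overlap}]
Let $\mu$ be the posterior and let $\sigma^2=4K^{3/2}/\delta^2$.
Let $A$ be the set of those $i$ for which
\[
\int e^{t\ip{x_i}{x-\bar\mu}}\,\rd\mu\le e^{\sigma^2t^2/2}\qquad\text{for all }t\in\R .
\]
This set is a function of $z$. We claim that $\PP(U\notin A)\le\delta^2$.

Condition on $U$. If $x_U=0$, then $U\in A$.
Otherwise let $e=x_U/\norm{x_U}$, and condition also on the component of $z$ orthogonal to $e$.
Then $r=\frac12\ip ze$ is Gaussian with variance $\frac12$, so its density is at most $1$.
The posterior is $\mu(i)=\beta_i\exp(r\ip e{x_i}-\psi(r))$, where the $\beta_i\ge0$ do not depend on $r$.
The function $\psi$ is convex, and $\psi'(r)=\ip e{\bar\mu}\in[-\sqrt K,\sqrt K]$.
Apply \eqref{eq:HL} with $\lambda=4\sqrt K/\delta^2$.
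With probability at least $1-\delta^2$,
\[
\log\int e^{t\ip e{x-\bar\mu}}\,\rd\mu=\psi(r+t)-\psi(r)-t\psi'(r)\le\lambda t^2/2\qquad\text{for all }t .
\]
As $\lambda\norm{x_U}^2\le\sigma^2$, the claim follows.

By Bayes' rule, $\EE[1-\mu(A)]=\PP(U\notin A)$.
Thus $\mu(A)\ge1-\delta$ with probability at least $1-\delta$.
In that case let $m$ be the mean of $\mu(\cdot\mid A)$.
For $i\in A$, the variable $Y=\ip{x_i}{x-\bar\mu}$ is $\sigma^2$-sub-Gaussian under $\mu$.
Hence $\int e^{Y^2/(8\sigma^2)}\,\rd\mu\le(3/4)^{-1/2}$ and $\ip{x_i}{m-\bar\mu}^2\le\sigma^2/\mu(A)\le2\sigma^2$.
So $\ip{x_i}{x-m}^2\le2Y^2+4\sigma^2$.
With $\Lambda=16\sigma^2$, the integral in \eqref{eq:reg} is at most $e^{1/4}(3/4)^{-1/2}<2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
Let $Y=(Sv)_1$ and $Y'=(Sv')_1$. Then $\EE\cos Y=e^{-\norm v^2/(2N)}$ and
\[
\EE[\cos Y\cos Y']=e^{-(\norm v^2+\norm{v'}^2)/(2N)}\cosh(\ip v{v'}/N).
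\]
We have $\phi\ge\cos$, with equality on $[-1,1]$.
Each of $|Y|,|Y'|$ exceeds $1$ with probability at most $p=2e^{-N/(8K)}$.
Replacing $\cos$ by $\phi$ thus increases the two expectations by at most $2p$ and $4p$ respectively.
Since $e^{4K/N}\le2$ and the rows are independent,
\[
1\le\EE w(v)\le(1+4p)^N,\qquad\EE[w(v)w(v')]\le\bigl(\cosh(\ip v{v'}/N)+8p\bigr)^N .
\]
Now use $\cosh t\le e^{t^2/2}$ and $e^{8pN}\le e^{\delta/2}\le1+\delta$.

For the last assertion, note that $(\log\cos)''\ge-4$ where $\cos\ge\frac12$, and that $(\log\phi)'$ jumps upwards at its discontinuities.
Hence $\log\phi(t)+2t^2$ is convex.
Also $\frac12\norm{g_l}^2-2\ip{g_l}v^2/N$ is convex in $g_l$, because $4\norm v^2\le N$.
Summing over $l$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Let $\gamma>0$. By \eqref{eq:BD} for $F$, there is a drift $a$ with $\EE F(P_a)\ge\frac12\norm a_*^2-\gamma$.
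By \eqref{eq:BD} for $2F$, it satisfies $\frac12\norm a_*^2\le\log\EE e^{2F(g)}+2\gamma$.
For any other drift $a'$, the point $P_a$ is the midpoint of $P_{a'}$ and $P_{2a-a'}$.
Semiconvexity gives
\[
F(P_{a'})\ge2F(P_a)-F(P_{2a-a'})-\norm{P_a-P_{a'}}^2 .
\]
Using \eqref{eq:BD} to bound $\EE F(P_{2a-a'})$, we obtain
\[
\EE F(P_{a'})\ge\norm a_*^2-2\gamma-\tfrac12\norm{2a-a'}_*^2-\norm{a-a'}_*^2\ge-5\norm a_*^2-3\norm{a'}_*^2-2\gamma .
\]
Now \eqref{eq:BD} for $-F/6$ gives $\log\EE e^{-F(g)/6}\le\frac56\norm a_*^2+\gamma/3$. Let $\gamma\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:S}]
Each round uses at most $2N+2$ queries and $t_0\le\log_2(2K)$, which gives the count.
Lemma~\ref{lem:weights} applies to our $N$ when $\delta$ is small.
Let $A$ and $m$ be as in \eqref{eq:reg}, and put $R=\ip{x-m}{x'-m}$.
Taking $a=m$ and $a=(x-m)/2$ in \eqref{eq:reg} gives
\begin{equation}\label{eq:two}
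\int e^{\ip m{x-m}^2/\Lambda}\,\rd\mu(x)\le2,\qquad\int e^{R^2/(4\Lambda)}\,\rd\mu(x')\le2\quad\text{for }x\in A .
\end{equation}

\emph{Step 1: moments.}
Fix $\rho\ge\rho_*$ and an anchor $c$ with $\norm c^2\le K$ and $\norm{c-m}^2\le\rho$.
By \eqref{eq:two}, the matrix $\Sigma=\int_A(x-m)(x-m)^{\tr}\,\rd\mu$ satisfies $\norm\Sigma^2=\iint_{A\times A}R^2\,\rd\mu\,\rd\mu\le4\Lambda$.
Let $A'=\{x\in A:|\ip{c-m}{x-m}|\le\rho\}$. Chebyshev's inequality gives
\[
\mu(A')\ge1-\delta-2\sqrt\Lambda/\rho\ge1-3\delta .
\]
For $x,x'\in A'$ we have $|\ip{x-c}{x'-c}-R|\le3\rho$, so $\ip{x-c}{x'-c}^2\le2R^2+18\rho^2$.
Write $w=w(x-c)$ and $w'=w(x'-c)$, and define
\begin{align*}
\hat Z&=\int w\,\rd\mu,& Y_1&=\int e^{\ip m{x-m}^2/\Lambda}\,w\,\rd\mu,\\
Z'&=\int_{A'}w\,\rd\mu,& Y_2&=\iint_{A'\times A'}e^{R^2/(8\Lambda)}\,ww'\,\rd\mu\,\rd\mu .
\end{align*}
By Lemma~\ref{lem:weights}, $\EE[ww']\le(1+\delta)e^{(R^2+9\rho^2)/N}$ on $A'\times A'$.
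By \eqref{eq:two} and Jensen's inequality, $\int e^{R^2/N}\,\rd\mu(x')\le2^{4\delta^3}$ for $x\in A$.
Since also $N\ge8\Lambda$,
\begin{equation}\label{eq:mom}
\EE Z'\ge1-3\delta,\qquad\EE Z'^2\le(1+2\delta)e^{9\rho^2/N},\qquad\EE Y_1\le3,\qquad\EE Y_2\le3e^{9\rho^2/N}.
\end{equation}

\emph{Step 2: the final draw.}
Suppose that $\rho=\rho_*$, so that $\rho^2/N\le\delta$.
Then \eqref{eq:mom} gives $\EE(Z'-1)^2\le C\delta$, while $\EE[\hat Z-Z']\le3\delta(1+\delta)$.
The output has law $\EE\nu_c$, where $\rd\nu_c=w\,\rd\mu/\hat Z$. Hence
\[
2\dtv(\EE\nu_c,\mu)\le\EE\int\Bigl|\frac w{\hat Z}-w\Bigr|\,\rd\mu+\int|\EE w-1|\,\rd\mu\le\EE|\hat Z-1|+\delta\le C\sqrt\delta .
\]

\emph{Step 3: one anchor update.}
Apply \eqref{eq:JL} to the vectors $x_i\pm x_j$, with $\tau=C\sqrt{K/N}$.
With probability at least $1-\delta$,
\begin{equation}\label{eq:gram}
|\ip{S_1x_i}{S_1x_j}-\ip{x_i}{x_j}|\le\tau K\le\delta\rho_*\qquad\text{for all }i,j\in B .
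\end{equation}
Assume this, and consider a round that starts with $\norm{c-m}^2\le\rho$.
Note that $\rho^2/N\le\delta^2\kappa$.

The function $F=\log(Z'/\EE Z')$ of the fresh sketch is bounded.
Sums of log-convex functions are log-convex, so $F+\frac12\norm g^2$ is convex by Lemma~\ref{lem:weights}.
Lemma~\ref{lem:tail} and \eqref{eq:mom} give
\[
\PP(Z'<e^{-\kappa})\le Ce^{-\kappa/6}e^{15\delta^2\kappa}\le Ce^{-\kappa/12}.
\]
Using Markov's inequality for $Y_1$ and $Y_2$, we find that with probability at least $1-Ce^{-\kappa/12}$,
\[
e^{-\kappa}\le Z'\le\hat Z\le Y_1\le e^\kappa\qquad\text{and}\qquad Y_2\le e^\kappa .
\]
We work on this event.
If $\KL(\pi\Vert\nu_c)\le2\kappa$, then Jensen's inequality and the entropy inequality $\int H\,\rd\pi\le\KL(\pi\Vert\nu_c)+\log\int e^H\,\rd\nu_c$ give
\[
\ip m{\bar\pi-m}^2/\Lambda\le2\kappa+\log(Y_1/\hat Z)\le4\kappa,
\qquad\text{that is,}\qquad|\ip m{\bar\pi-m}|\le2\sqrt\delta\,\rho .
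\]
The measure $\pi_0=\nu_c(\cdot\mid A')$ is admissible, because $\KL(\pi_0\Vert\nu_c)=\log(\hat Z/Z')\le2\kappa$.
Since $\norm{\bar\pi_0-m}^2=\iint R\,\rd\pi_0\,\rd\pi_0$, Jensen's inequality gives
\[
\exp\bigl(\norm{\bar\pi_0-m}^4/(8\Lambda)\bigr)\le Y_2/Z'^2\le e^{3\kappa},
\qquad\text{so}\qquad\norm{\bar\pi_0-m}^2\le5\sqrt\delta\,\rho .
\]
By \eqref{eq:gram} and the choice of $\pi_1$, we have $\norm{\bar\pi_1}^2\le\norm{\bar\pi_0}^2+2\delta\rho$.
Expanding both sides about $m$,
\[
\norm{\bar\pi_1-m}^2\le\norm{\bar\pi_0-m}^2+8\sqrt\delta\,\rho+2\delta\rho\le15\sqrt\delta\,\rho .
\]
Finally, $c'-\bar\pi_1$ is a combination of the $x_i$ whose coefficients have $\ell^1$ norm at most $2$, and $S_1(c'-\bar\pi_1)=0$.
So \eqref{eq:gram} gives $\norm{c'-\bar\pi_1}^2\le4\delta\rho$.
Hence $\norm{c'-m}^2\le38\sqrt\delta\,\rho\le\rho/2$.

\emph{Step 4: conclusion.}
Initially $\norm{c-m}^2\le K\le2^{t_0}\rho_*$, and every anchor has $\norm c^2\le K$.
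In round $t$ we have $\kappa=4^t/\delta$, so the failure probabilities in Step 3 sum to at most $C\delta$.
If no failure occurs, then Step 2 applies to the last anchor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, upper bounds]
Tasks (E) and (P) follow from Proposition~\ref{prop:EP}, with $\delta$ a small multiple of $\eps$.

For (S), use $M$, $u_i$, $x_i$, $\zeta$ and $\PP'$ from the proof of that proposition.
Work under $\PP'$, conditionally on $u_1,\dots,u_M$.
Given $U$, the vectors $z=y+\zeta$ and $z'=y-\zeta$ are independent with law $\Normal(x_U,2\,\Id)$.
Compute $B$ from $z$ by Lemma~\ref{lem:loc}.
Use one forward query to translate $y$ and all the $x_i$ so that some point of $B$ is the origin.
Then run the sampler on $B$ with $K=C\log(2M/\delta)\le C(I+1)/\delta$, and call its output $\hat U$.

With probability at least $1-3\delta$ we have $U\in B$ and $\norm{x_i}^2\le K$ on $B$.
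Condition on $z$, on the randomness used to compute $B$, and on this event.
The vector $z'-x_U$ is still $\Normal(0,2\,\Id)$ and independent of $U$, so Lemma~\ref{lem:overlap} applies to the observation $z'$.
The resulting posterior on $B$ is
\[
\mu(i)\propto e^{-\norm{z-x_i}^2/4-\norm{z'-x_i}^2/4}\propto e^{-\norm{y-x_i}^2/2}.
\]
The hypotheses of Proposition~\ref{prop:S} thus hold with probability at least $1-4\delta$.
The expected total variation distance between $\mu$ and the unrestricted posterior on $[M]$ is $\PP'(U\notin B)\le3\delta$.
So under $\PP'$ the law of $(u_{\hat U},y)$ is within $C\sqrt\delta$ of the law of $(u_U,y)$, which is that of $(u,y)$.
By \eqref{eq:PP}, the same is true under $\PP$.
Taking $\delta$ to be a small multiple of $\eps^2$ proves the bound for (S).

For (X), run the sampler for accuracy $\eps/4$ independently $\lceil4/\eps^2\rceil$ times on the same data, and average $f$ over the outputs.
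\end{proof}

The remaining proofs concern the model of Section~\ref{sec:lower}, and share some preparation.

\emph{Reduction to a shortened column.}
The law of $x_U$ given $(y,U)$ is $\Normal(\frac s{1+s}y,\frac s{1+s}\Id)$.
Its density with respect to $\Normal(0,s\,\Id)$ is $e^{\jmath(\cdot,y)}$, where
\[
\jmath(x,y)=\frac J2\log(1+s)-\frac12\norm{y-x}^2+\frac{\norm y^2}{2(1+s)} .
\]
We have $\mu^y(\{e_i\})\propto e^{\jmath(x_i,y)}$.
The variable $\jmath(x_U,y)$ has mean $\frac J2\log(1+s)$ and variance $Js/(1+s)\le Js$.

Choose an orthonormal basis of $\R^J$ that begins with $y/\norm y$, and give the algorithm the first row $\alpha$ of $G$ for free.
Let $X$ be the $d\times M$ matrix of the remaining rows, divided by $\sqrt s$, and let $X_i$ be its columns.
Queries to $G$ are then equivalent to queries to $X$.
We can factor $e^{\jmath(x_i,y)}=\omega_iL(X_i)$, where $\omega_i$ is the likelihood ratio of the entry $\alpha_i$ and
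\[
L(\xi)=(1+s)^{d/2}e^{-s\norm\xi^2/2}.
\]
Given $(y,\alpha)$, the index $U$ has law $p_i=\omega_i/\sum_j\omega_j$.
Given also $U$, the matrix $X$ has density $L(X_U)$ with respect to the standard Gaussian law $\QQ$.
The variable $\log L(X_U)$ has mean $\frac d2\bigl(\log(1+s)-\frac s{1+s}\bigr)$ and variance at most $Js$.
Hence $\log\omega_U$ has mean $h$ and variance at most $4Js$.

\emph{Gaussian conditioning.}
Fix $y$, $\alpha$, $f$ and the randomness of the algorithm.
Let $\FF_t$ be generated by the first $t$ answers.
Let $V_t\subseteq\R^M$ and $W_t\subseteq\R^d$ be the spans of the forward and adjoint queries among the first $t$; they are $\FF_{t-1}$-measurable.
Each query reveals the orthogonal projection of $X$ onto a subspace of matrices that is determined by the past.
By induction, under $\QQ$ and given $\FF_t$, the matrix $X$ has the law of
\[
X^t+P_{W_t}^\perp\tilde XP_{V_t}^\perp,
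\]
where $X^t=\EE_\QQ[X\mid\FF_t]$ and $\tilde X$ is a fresh standard Gaussian matrix.
Moreover, given $\FF_{t-1}$, the increment $X^t-X^{t-1}$ is standard Gaussian on a subspace.
Put $\theta_i^t=\norm{P_{V_t}e_i}^2$, so that $\sum_i\theta_i^t\le t$.
Given $\FF_t$, the column $X_i$ is Gaussian with covariance $(1-\theta_i^t)P^\perp_{W_t}$.
We shall use the formula
\begin{equation}\label{eq:gauss}
\EE e^{-\beta Y^2/2}=(1+\beta\varsigma)^{-1/2}\exp\Bigl(-\frac{\beta a^2}{2(1+\beta\varsigma)}\Bigr)\qquad\text{for }Y\sim\Normal(a,\varsigma),\ \beta\ge0 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:hard}]
\emph{Step 1: truncation.}
Put $q_i=p_i\one\{p_i\le e^{-T/4}\}$.
Given $y$, the quantity $M^{-1}\sum_j\omega_j$ is the density of $\alpha$ with respect to the i.i.d.\ law.
It is therefore smaller than $e^{-T/4}$ with probability at most $e^{-T/4}$.
Applying Chebyshev's inequality to $\log\omega_U$, and using $\log M\ge h+T$, we get
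\[
\PP(p_U>e^{-T/4})\le16Js/T^2+e^{-T/4}.
\]
Let $L_i^t=\EE_\QQ[L(X_i)\mid\FF_t]$ and $\Theta_t=\sum_iq_if(e_i)L_i^t$.
Then
\begin{equation}\label{eq:red}
\EE[\hat f f(u)]\le16Js/T^2+e^{-T/4}+\EE|\Theta_0|+\EE\,\EE_\QQ|\Theta_n-\Theta_0| .
\end{equation}
Averaging over the signs gives $\EE|\Theta_0|\le\EE(\sum_iq_i^2)^{1/2}\le e^{-T/8}$.

\emph{Step 2: no index becomes likely.}
Let $\theta=1/(2d)$, and call $i$ \emph{exposed} at time $t$ if $\theta_i^t>\theta$.
This is an $\FF_{t-1}$-measurable event, and at most $2dn$ indices are ever exposed.
By \eqref{eq:gauss} and the inequality $(1+s)/(1+s(1-\theta))\le(1-\theta)^{-1}$, we have
\[
(L_i^t)^2\one\{\theta_i^t\le\theta\}\le(1-\theta)^{-d}\,\Xi_t\le2\,\Xi_t,
\qquad
\Xi_t=(1+s)^{\dim W_t}e^{-s\norm{P_{W_t}X_i}^2}\one\{\theta_i^t\le\theta\}.
\]
A forward query does not increase $\Xi_t$.
An adjoint query that adds a unit vector $a\perp W_{t-1}$ multiplies it by $(1+s)e^{-s\ip a{X_i}^2}$.
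If $i$ is not exposed, then by \eqref{eq:gauss} this factor has conditional mean at most
\[
(1+s)\bigl(1+2s(1-\theta)\bigr)^{-1/2}\le(1-\theta)^{-1/2}e^{s^2/2}.
\]
Since $n\le d$, it follows that $\EE_\QQ\Xi_t\le\sqrt2\,e^{ns^2/2}\le\sqrt2\,e^{T/8}$. Therefore
\[
\EE_\QQ\sum_i(q_iL_i^t)^2\one\{\theta_i^t\le\theta\}\le3e^{-T/8}=:\gamma^2\qquad\text{for all }t\le n .
\]
Consider the indices first exposed at a time $t'\le t$.
By the martingale property, the expected sum of their $q_iL_i^t$ equals the expected sum of their $q_iL_i^{t'-1}$.
By the Cauchy--Schwarz inequality, this is at most $\sqrt{2dn}\,\gamma$.
Summing over $t'$ and adding the unexposed indices,
\begin{equation}\label{eq:max}
\EE_\QQ\max_iq_iL_i^t\le\bigl(1+n\sqrt{2dn}\bigr)\gamma\le3d^2\gamma .
\end{equation}

\emph{Step 3: no bit becomes predictable.}
Given $\FF_{t-1}$, we have $\Theta_t=H(X^t)$, where
\[
H(X')=\EE_{\tilde X}\sum_iq_if(e_i)\,L\bigl((X'+P_{W_t}^\perp\tilde XP_{V_t}^\perp)e_i\bigr).
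\]
The $i$th column of $\nabla H(X^t)$ is $-sq_if(e_i)\EE_\QQ[X_iL(X_i)\mid\FF_t]$.
By the conditional Cauchy--Schwarz inequality,
\[
\norm{\nabla H(X^t)}^2\le s^2\Bigl(\max_iq_iL_i^t\Bigr)\sum_iq_i\,\EE_\QQ\bigl[\norm{X_i}^2L(X_i)\mid\FF_t\bigr].
\]
The last sum has mean at most $d$.
Apply \eqref{eq:Pisier} to the increment $X^t-X^{t-1}$, and then use the Cauchy--Schwarz inequality and \eqref{eq:max}. This gives
\[
\EE_\QQ|\Theta_t-\Theta_{t-1}|\le\sqrt{\pi/2}\ s\,(3d^3\gamma)^{1/2}.
\]
Summing over $t\le n\le d$, we get $\EE_\QQ|\Theta_n-\Theta_0|\le6sJ^3e^{-T/32}$. Insert this in \eqref{eq:red}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, lower bounds]
Throughout, $I\to\infty$, and $\lambda$ is a large constant that depends only on $\eps$.
Extend $f$ by zero outside the basis vectors.
If an algorithm outputs $\hat u$ without using $f$, then $\EE[f(\hat u)f(u)]=\PP(\hat u=u)$.
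So Proposition~\ref{prop:hard} also bounds $\PP(\hat u=u)$.

\emph{Task (E).}
Take $J=\lfloor I\rfloor$, $M=\lfloor e^I\rfloor$, $s=e^5b$ and $T=I/3$.
Then $\log M\ge h+T$ for large $I$.
By Proposition~\ref{prop:hard}, any algorithm with $n\le I/(12s^2)$ has $\PP(\hat u=u)\to0$.
For $i\ne U$ we have $\norm{x_i-x_U}^2\sim2s\chi^2_J$, and $\PP(\chi_J^2\le tJ)\le(et)^{J/2}$ for $t<1$.
So the probability that another column lies within $\sqrt{bI}$ of $x_U$ is at most $Me^{-2J}\to0$.
The algorithm therefore fails with probability tending to $1$.

\emph{Tasks (X) and (S).}
Take
\[
s=\lambda/\sqrt I,\qquad J=\lfloor I/s\rfloor,\qquad T=\frac d4\Bigl(\log(1+s)-\frac s{1+s}\Bigr),\qquad M=\lceil e^{h+T}\rceil .
\]
Then $T\sim Js^2/8\sim\lambda\sqrt I/8$ and $Js/T^2\to64/\lambda^2$.
The mean of $\jmath(x_U,y)$ is $h+2T\le I/2$, and in particular $\log M\le I$ for large $I$.
By Chebyshev's inequality, $\jmath(x_U,y)\ge h+3T/2$ with probability at least $1-4Js/T^2$.
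Since $\EE\sum_{i\ne U}e^{\jmath(x_i,y)}=M-1\le e^{h+T}$, we obtain
\[
\EE\bigl[1-\mu^y(\{u\})\bigr]\le4Js/T^2+e^{-T/2}\le C/\lambda^2+o(1).
\]
Now let $n\le J/40$, which is of order $I^{3/2}$.
Then Proposition~\ref{prop:hard} applies for large $I$, and its bound is $C/\lambda^2+o(1)$.
For (X), we may clip $\hat f$ to $[-1,1]$, and then
\[
\EE\bigl|\hat f-\EE_{\mu^y}[f]\bigr|\ge1-\EE[\hat ff(u)]-2\EE\bigl[1-\mu^y(\{u\})\bigr]\ge1-C/\lambda^2-o(1)>\eps .
\]
So the task fails for some $f$ and $G$.
For (S), the output $\hat u$ is independent of $u$ given $(G,y)$.
A valid sampler would therefore have $\PP(\hat u=u)\ge\EE\mu^y(\{u\})-\eps\ge1-\eps-C/\lambda^2-o(1)$.
For large $\lambda$ this contradicts Proposition~\ref{prop:hard}.

\emph{Task (P).}
Take $s=\lambda/I$, $J=\lfloor I/s\rfloor$, $M=\lfloor e^I\rfloor$ and $n\le d/2$, which is of order $I^2$.
The variable $\jmath(x_U,y)$ has mean at most $I/2$ and variance at most $I$, so $\PP(\jmath(x_U,y)>3I/4)\to0$.
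Extend $\QQ$ to the law under which $G$ and $y$ have their usual marginals but are independent.
Put $\ell_i=e^{\jmath(x_i,y)}/M$, so that $\sum_i\ell_i$ is the density of $(G,y)$ with respect to $\QQ$.
Apply Lemma~\ref{lem:cover} with prior $\Normal(0,s\,\Id)$, the identity as forward map, and $k=3I/4$.
It gives
\[
\EE_\QQ\sum_i\bigl|\mu^y(\{e_i\})-\ell_i\bigr|=\EE_\QQ\Bigl|1-\sum_i\ell_i\Bigr|\to0 .
\]
Writing $\hat\mu_i=\hat\mu(\{e_i\})$, we deduce that
\[
1-\EE\,\dtv(\hat\mu,\mu^y)\le\EE_\QQ\sum_i\min\{\hat\mu_i,\ell_i\}+o(1).
\]
At most $2n$ indices have $\theta_i^n>\frac12$.
Their contribution is at most $2ne^{3I/4}/M+\PP(\jmath(x_U,y)>3I/4)=o(1)$.

Any other column has at least $d/2$ orthogonal coordinates that are conditionally independent, with variance $\varsigma\in[\frac12,1]$.
For such a coordinate $Y$ and $s\le1$, formula \eqref{eq:gauss} gives
\[
\frac{\EE e^{-sY^2/4}}{(\EE e^{-sY^2/2})^{1/2}}\le\Bigl(1-\frac{(s\varsigma)^2}{(2+s\varsigma)^2}\Bigr)^{1/4}\le e^{-s^2/100}.
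\]
Hence $\EE_\QQ[\sqrt{\ell_i}\mid\FF_n]\le e^{-ds^2/200}\,\EE_\QQ[\ell_i\mid\FF_n]^{1/2}$, where $\FF_n$ now includes $y$, $\alpha$ and the randomness of the algorithm.
Now $\min\{\hat\mu_i,\ell_i\}\le\sqrt{\hat\mu_i\ell_i}$, the $\hat\mu_i$ are $\FF_n$-measurable, and $\EE_\QQ\sum_i\ell_i=1$.
By the Cauchy--Schwarz inequality, these columns contribute at most $e^{-ds^2/200}\to e^{-\lambda/200}$.
Thus $\EE\,\dtv(\hat\mu,\mu^y)\ge1-e^{-\lambda/200}-o(1)>\eps$ for large $\lambda$.
\end{proof}

\end{document}
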